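\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\cM{\mathcal M}
\def\cF{\mathcal F}
\def\cD{\mathscr D}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\ri{\mathrm i}
\def\red{\mathrm{red}}
\def\can{\mathrm{can}}
\def\SU{\mathrm{SU}}
\def\U{\mathrm U}
\def\1{\boldsymbol 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\begin{center}
{\large\bf A short derivation of the global action-angle map of the
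Poisson-Lie deformed trigonometric $\boldsymbol{\mathrm{BC}_n}$ Sutherland system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feh\'er and Marshall identified a Hamiltonian reduction of the Heisenberg double of
$\SU(2n)$ with $\C^n$, thereby completing the action-angle duality between two systems of
Ruijsenaars--Schneider--van Diejen type. A short, self-contained proof of their theorem is given.
The constraints are recast as a spectral problem for a quadratic matrix pencil which
changes by a matrix of rank one under an inversion of the spectral parameter. This
determines the range and the level sets of the action variables. The global coordinates are
then written as products of spectral projections, with no gauge fixing.
All admissible coupling parameters are treated at once.
\end{abstract}

\tableofcontents

\section{Introduction}

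Two integrable many-body systems are in action-angle duality if a symplectomorphism between
their phase spaces exchanges particle positions with action variables. Ruijsenaars discovered such
pairs by direct methods \cite{R88,R95}. Many of them can be understood, in the spirit of
\cite{KKS,FGNR}, as two models of a single reduced phase space. In this approach the local form of
the Hamiltonians is often accessible, and much of the effort goes into showing that a
model covers the whole reduced space.

We are concerned with a reduction $\cM_\red$ of the Heisenberg double of $\SU(2n)$.
Following Marshall's work on $\SU(n,n)$ \cite{M}, Feh\'er and G\"orbe \cite{FG} showed that it
carries a deformation of the trigonometric $\mathrm{BC}_n$ Sutherland system. Feh\'er and Marshall
described the dual system locally in \cite{FM1} and globally in \cite{FM2}.

To recall their result, fix real parameters $\mu>0$ and $u,v$ with $|u|\neq|v|$.
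Put $m=\max(|u|,|v|)>0$ and, for $\lambda\in\R^n$,
\be
\Delta_j=\lambda_j-\lambda_{j+1}-\mu\quad(j<n),\qquad \Delta_n=\lambda_n-m .
\ee
Let $\cD$ be the polyhedron on which all $\Delta_j\geq0$, and let $\cD_+$ be its interior.
The action variables $\lambda_j$ of the deformed Sutherland system are logarithms of singular values.
According to Theorems 5.6 and 6.5 of \cite{FM2}, their range is exactly $\cD$, over $\cD_+$ they
have explicit conjugate angles $\theta_j$, and the functions
\be
\zeta_j=\sqrt{\Delta_j}\,e^{-\ri(\theta_1+\dots+\theta_j)},\qquad j=1,\dots,n,
\label{zeta}
\ee
extend to an analytic symplectomorphism from $\cM_\red$ onto $\C^n$ equipped with
\be
\omega_\can=\ri\sum_{j=1}^n d\zeta_j\wedge d\bar\zeta_j .
\ee
The solutions of the constraints are also listed explicitly. The map to $\C^n$ is constructed in
detail for $|u|>|v|$, $u<0$, and the changes needed in the other cases are indicated.

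The proof in \cite{FM2} is the only one known to us. It fixes the gauge in several stages, solves
the constraints on a `strongly regular' subset, finds $\cD$ by a case analysis of signs, and reaches
the remaining solutions by analytic continuation and limits. From \cite{FG} it takes the smoothness and
connectedness of the reduced space and the independence of the Hamiltonians. From \cite{FM1} it
takes the solution of a Cauchy-type linear system and the computation of the Poisson brackets.

The goal of this paper is to prove the same statements, for the same map, by a shorter argument that
needs none of these inputs. We use only linear algebra and Lu's general reduction
theorem \cite{Lu}. There are two main points. First, the left-handed constraint is encoded by an
$n\times n$ Hermitian pencil $L(z)$ for which $L(e^{-2\mu}/z)-L(z)$ has rank at most one. This gives the
inequalities defining $\cD$, shows that each level set of $\lambda$ is one torus orbit, and yields the
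required matrix elements as residues. Second, up to a positive analytic factor, $\zeta_j$ is a
product of matrices that is visibly analytic and gauge invariant.

Several ingredients come from earlier work. The matrix form (\ref{stein}) of the constraint, the
formula (\ref{F}) and the angles $\theta_j$ are due to \cite{FM1}. Complex conjugation is used there
too, within a longer computation of $\{\theta_j,\theta_l\}$. Variables of the type (\ref{zeta}), the
use of non-vanishing near-diagonal matrix elements, and the comparison of characteristic polynomials
under rank one perturbations appear in \cite{R95,FK1,FG,FM2}. Torus actions generated by
eigenvalues go back to Guillemin and Sternberg \cite{GS}; see \cite{FK2} for their use in
Ruijsenaars duality and \cite{FF} for Heisenberg doubles. Counting eigenvalues by inertia and
building a bordered diagonal matrix from interlacing data are classical techniques \cite{HJ}.

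Section 2 sets up the reduction, and Section 3 solves the constraints. The main result is
Theorem \ref{main}, which is complemented by the list of solutions in Theorem \ref{triples}.
Together they contain Theorems 5.6 and 6.5 of \cite{FM2}. The duality is recalled in Section 4.3,
and Section 5 offers a few comments. Numbered items of \cite{FM2} refer to its arXiv version.

\section{Preparations}

Here we define the reduction and express its constraints in terms of the matrix $gg^\dagger$.
Analytic always means real-analytic, and scalars stand for multiples of a unit matrix where appropriate.

\subsection{The reduction}

Let $\cM=\mathrm{SL}(2n,\C)$ and $K=\SU(2n)$, and let $B<\cM$ consist of the upper triangular matrices
with positive diagonal. Each $g\in\cM$ factorizes uniquely as $g=kb=b_Lk_R$ with $k,k_R\in K$ and
$b,b_L\in B$. The Heisenberg double \cite{STS} is $\cM$ with the symplectic form \cite{AM}
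\be
\omega_\cM=\tfrac12\Im\tr\big(db_Lb_L^{-1}\wedge dk\,k^{-1}\big)
+\tfrac12\Im\tr\big(b^{-1}db\wedge k_R^{-1}dk_R\big).
\label{omega}
\ee
Put
\be
I=\diag(\1_n,-\1_n),\qquad P_+=\diag(\1_n,0),\qquad P=\diag(0,\1_n),
\ee
and let $K_+$ be the centralizer of $I$ in $K$. The action $g\mapsto\eta_Lg\eta_R^{-1}$ of
$K_+\times K_+$ is a Poisson action, whose momentum map records the diagonal blocks of $b_L$ and $b$.

Set $\alpha=e^{-\mu}$, $x=e^{-v}$, $y=e^{-u}$. Fix $\hat v\in\C^n$ with
$|\hat v|^2=\alpha^2(\alpha^{-2n}-1)$, and put $w=(\hat v,0)^T\in\C^{2n}$. Let $\sigma$ be the upper
triangular matrix with positive diagonal such that $\sigma\sigma^\dagger=\alpha^2+\hat v\hat v^\dagger$;
then $\det\sigma=1$. The constraint surface $\cM_0$ is the closed subset of $\cM$ on which
\be
b_L=\begin{bmatrix}y^{-1}\sigma&\chi_L\\0&y\1_n\end{bmatrix},\qquad
b=\begin{bmatrix}x\1_n&\chi\\0&x^{-1}\1_n\end{bmatrix}
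\label{constraints}
\ee
for some $\chi_L$ and $\chi$. The gauge group is $G=K_+(\sigma)\times K_+$, where $K_+(\sigma)$ is the
centralizer of $ww^\dagger$ in $K_+$, and $\cM_\red=\cM_0/G$.

We use the reduction theorem \cite{Lu} in the following form. Suppose that the stabilizer in
$K_+\times K_+$ of every point of $\cM_0$ consists of the scalar pairs $(c,c)$ with $c^{2n}=1$, which act
trivially on $\cM$. Then $\cM_0$ is an analytic submanifold, $\cM_0\to\cM_\red$ is an analytic principal
bundle, and the restriction of $\omega_\cM$ to $\cM_0$ descends to a symplectic form $\omega_\red$. Moreover,
\be
\dim\cM_\red=\dim\cM-2\dim K_+-\dim G=(8n^2-2)-(4n^2-2)-(4n^2-2n)=2n .
\ee
The hypothesis will be checked in Corollary \ref{free}, and no smoothness of $\cM_0$ is used before that.

\subsection{The constraints in terms of $gg^\dagger$}

To $g\in\cM_0$ we attach the matrices
\be
\Omega=gg^\dagger,\qquad R=kP_+k^\dagger=x^{-2}gP_+g^\dagger .
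\ee
A gauge transformation conjugates both of them by $\eta_L$, which commutes with $P$ and $ww^\dagger$.

By the singular value decomposition of $\chi$, a right-handed gauge transformation brings $b$ to the
form $b_\lambda$ in which
\be
\chi=\diag(\beta_1,\dots,\beta_n),\qquad \beta_j=\sqrt{2\cosh2\lambda_j-2\cosh2v},\qquad
\lambda_1\geq\dots\geq\lambda_n\geq|v| .
\label{beta}
\ee
The matrix $b_\lambda b_\lambda^\dagger$ is a direct sum of $2\times2$ blocks
\be
\begin{bmatrix}x^2+\beta_j^2&\beta_j/x\\ \beta_j/x&x^{-2}\end{bmatrix}
\label{block}
\ee
with determinant $1$ and trace $2\cosh2\lambda_j$. Hence the eigenvalues of $\Omega$ are
\be
\Lambda_a=e^{2\lambda_a},\qquad a\in\{\pm1,\dots,\pm n\},\qquad \lambda_{-j}:=-\lambda_j ,
\ee
and $\lambda$ is a continuous, gauge invariant map from $\cM_0$ to $\R^n$. Below, the indices $a,c$ run
over $\pm1,\dots,\pm n$, and the indices $j,l$ are positive.

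Since $\Omega=b_Lb_L^\dagger$, the condition on $b_L$ in (\ref{constraints}) is equivalent to
\be
\Omega=\begin{bmatrix}y^{-2}\sigma\sigma^\dagger+\chi_L\chi_L^\dagger&y\chi_L\\
y\chi_L^\dagger&y^2\1_n\end{bmatrix}.
\label{Omega}
\ee
A positive definite matrix $\Omega$ has this form if and only if
\be
\alpha^2P-\Omega P\Omega=\alpha^2-y^2\Omega+ww^\dagger .
\label{stein}
\ee
Indeed, the diagonal blocks of (\ref{stein}) say that $\Omega_{22}=y^2$ and
$y^2\Omega_{11}-\Omega_{12}\Omega_{21}=\sigma\sigma^\dagger$, and the off-diagonal blocks follow from the first of these.

\begin{remark}\label{lift}
Suppose that a matrix (\ref{Omega}) has eigenvalues $e^{\pm2\lambda_j}$ with
$\lambda_1\geq\dots\geq\lambda_n\geq|v|$. Then $\Omega=kb_\lambda b_\lambda^\dagger k^\dagger$ for some $k\in K$.
Thus $\Omega=gg^\dagger$ with $g=kb_\lambda\in\cM_0$.
\end{remark}

\section{Solution of the constraints}

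We first determine the range and the level sets of $\lambda$. We then compute the few matrix elements
from which the global coordinates will be built.

\subsection{A quadratic pencil}

For $\Omega$ as in (\ref{Omega}), put $S=\Omega_{11}+y^2$ and $f(z)=z+\alpha^2/z$, and define
\be
L(z)=z+z^{-1}\sigma\sigma^\dagger-S=f(z)-S+z^{-1}\hat v\hat v^\dagger .
\label{L}
\ee
The Schur complement of the lower right block $(z-y^2)\1_n$ of $z-\Omega$ is
\be
z-\Omega_{11}-\frac{y^2\chi_L\chi_L^\dagger}{z-y^2}=\frac{z}{z-y^2}\,L(z).
\label{schur}
\ee
Therefore $\det(z-\Omega)=z^n\det L(z)$, and $\Omega$ has the eigenvalues $e^{\pm2\lambda_j}$ precisely when
\be
\det L(z)=p(z):=\prod_{j=1}^n\big(z+z^{-1}-2\cosh2\lambda_j\big).
\label{p}
\ee
We also have $L(y^2)=-\chi_L\chi_L^\dagger$ and, since $f(\alpha^2/z)=f(z)$, the key relation
\be
L(\alpha^2/z)=L(z)+\big(\alpha^{-2}z-z^{-1}\big)\hat v\hat v^\dagger .
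\label{key}
\ee

\begin{lemma}\label{range}
For every $g\in\cM_0$, we have $\lambda(g)\in\cD$.
\end{lemma}

\begin{proof}
As $\Omega_{22}=y^2\1_n$, the min-max principle gives $\Lambda_{-n}\leq y^2\leq\Lambda_n$, that is,
$\lambda_n\geq|u|$. With (\ref{beta}), this shows that $\lambda_n\geq m>0$.

Let $N(q)$ be the number of negative eigenvalues of $L(z)$ at $z=e^{2q}\neq y^2$. By (\ref{schur}) and
Sylvester's law of inertia, $N(q)$ counts the eigenvalues of $\Omega$ above $z$ if $z>y^2$, and those
below $z$ if $z<y^2$. Since $\Lambda_{-n}\leq y^2\leq\Lambda_n$, in both cases
\be
N(q)=\#\{j\mid\lambda_j>|q|\}.
\ee
By (\ref{key}), $N(q)$ and $N(-q-\mu)$ differ by at most one. Hence, for all but finitely many $q>0$, at
most one index $j$ satisfies $q<\lambda_j\leq q+\mu$. Taking $q$ just below $\lambda_{j+1}$, we obtain
$\lambda_j-\lambda_{j+1}\geq\mu$.
\end{proof}

\begin{lemma}\label{inverse}
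{\rm(i)} If $g,g'\in\cM_0$ have the same $\lambda$, then $\Omega(g)$ and $\Omega(g')$ are conjugate under
$K_+(\sigma)$. {\rm(ii)} Every $\lambda\in\cD_+$ is attained on $\cM_0$.
\end{lemma}

\begin{proof}
The relations $z=f-\alpha^2z^{-1}$ and $\alpha^2z^{-2}=fz^{-1}-1$ show that $1$ and $z^{-1}$ generate
$\R[z,z^{-1}]$ as a module over $\R[f]$. So there are real polynomials $A$ and $C$ with
\be
p(z)=A(f(z))+z^{-1}C(f(z)),\qquad\text{whence}\qquad
C(f(z))=\frac{p(\alpha^2/z)-p(z)}{\alpha^{-2}z-z^{-1}} .
\label{AC}
\ee
Thus $A$ and $C$ are unique. Letting $z\to\infty$, we see that $C$ has degree $n-1$ and leading
coefficient $|\hat v|^2$, while $A$ is monic of degree $n$. Expanding the determinant of the rank one
perturbation (\ref{L}), we find that (\ref{p}) is equivalent to
\be
\det(s-S)=A(s),\qquad \hat v^\dagger\adj(s-S)\,\hat v=C(s).
\label{SAC}
\ee

(i) By (\ref{SAC}), $\lambda$ determines the spectrum of $S$. Through the residues of
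$C/A=\hat v^\dagger(s-S)^{-1}\hat v$, it also determines the length of the component of $\hat v$ in each
eigenspace. Hence $S'=\eta_1S\eta_1^{-1}$ for some $\eta_1\in\U(n)$ fixing $\hat v$. Then
$\chi_L'\chi_L'^\dagger=\eta_1\chi_L\chi_L^\dagger\eta_1^{-1}$, so $\chi_L'=\eta_1\chi_L\eta_2^{-1}$ for some
$\eta_2\in\U(n)$. A scalar multiple of $\diag(\eta_1,\eta_2)$ lies in $K_+(\sigma)$ and conjugates
$\Omega$ to $\Omega'$.

(ii) Let $\lambda\in\cD_+$. Since $\lambda_j+\mu<\lambda_{j-1}$ for $j>1$, the number
$p(\alpha^2/\Lambda_j)=p(e^{2(\lambda_j+\mu)})$ has sign $(-1)^{j-1}$. By (\ref{AC}), so does
$C(f(\Lambda_j))$. The function $f$ increases on $[1,\infty)$, and therefore the zeros of $C$ are
\be
s_1>\dots>s_{n-1}>f(1),\qquad s_j=f(z_j),\qquad \Lambda_{j+1}<z_j<\Lambda_j .
\ee
Now $A(s_j)=p(z_j)$ has sign $(-1)^j$, whereas $C'(s_j)$ has sign $(-1)^{j-1}$. Consequently
\be
|\hat v|^2\,\frac{A(s)}{C(s)}=s-s_0-\sum_{j=1}^{n-1}\frac{\gamma_j^2}{s-s_j}
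\ee
with real $s_0$ and $\gamma_j$. In an orthonormal basis beginning with $\hat v/|\hat v|$, define
\be
S=\begin{bmatrix}s_0&\gamma^T\\ \gamma&\diag(s_1,\dots,s_{n-1})\end{bmatrix}.
\ee
This matrix satisfies (\ref{SAC}), so the pencil (\ref{L}) built from it has determinant $p$.

The form $L(1)$ is negative definite on $\hat v^\perp$, because $f(1)<s_j$, and $\det L(1)=p(1)$ has sign
$(-1)^n$. Hence $L(1)$ is negative definite. So is $L(y^2)$, since $p$ has no zero in the interval
$(\Lambda_{-n},\Lambda_n)$, which contains $1$ and $y^2$. With $\chi_L=(-L(y^2))^{1/2}$, the matrix
(\ref{Omega}) has the pencil $L$, and thus the eigenvalues $e^{\pm2\lambda_j}$. Remark \ref{lift} finishes the proof.
\end{proof}

\subsection{The level sets of $\lambda$}

By Lemma \ref{range}, $\Omega$ has simple spectrum on $\cM_0$. Its eigenvalues $\Lambda_a$ and spectral
projections $\Pi_a$ are therefore analytic functions of $g$ in a neighbourhood of $\cM_0$. For $t\in\R^n$, put
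\be
t\cdot g=U_tg,\qquad U_t=\exp\Big(-\frac{\ri}{2}\sum_{j=1}^nt_j(\Pi_j-\Pi_{-j})\Big)\in K .
\label{torus}
\ee
This changes neither $gg^\dagger=b_Lb_L^\dagger$ nor $g^\dagger g=b^\dagger b$, so it fixes $b_L$ and $b$.
We obtain an action of $\R^n$ on $\cM_0$ that preserves $\lambda$ and commutes with $G$.

\begin{proposition}\label{orbits}
{\rm(i)} The action (\ref{torus}) descends to an action of $\T^n=\R^n/2\pi\Z^n$ on $\cM_\red$, whose orbits
are the level sets of $\lambda$.
{\rm(ii)} We have $\lambda(\cM_0)=\cD$, and the preimage of any dense subset $\cD'$ of $\cD_+$ is dense in $\cM_0$.
\end{proposition}

\begin{proof}
(i) If $U=\sum_je^{\ri\phi_j}(\Pi_j+\Pi_{-j})$ lies in $K$, then $Ug\in gK_+$. To see this, we may take
$b=b_\lambda$. Then $k^{-1}Uk=\diag(e^{\ri\phi},e^{\ri\phi})$, which lies in $K_+$ and commutes with
$b_\lambda$. In particular, $2\pi\Z^n$ acts trivially on $\cM_\red$.

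Now let $\lambda(g)=\lambda(g')$. By Lemma \ref{inverse}(i) and (\ref{beta}), after gauge transformations
we have $\Omega=\Omega'$ and $b=b'=b_\lambda$. Then $g'g^{-1}=k'k^{-1}\in K$ commutes with $\Omega$, so it has
the form $\sum_ae^{\ri\xi_a}\Pi_a$. This equals $U_tU$, with $t_j=\xi_{-j}-\xi_j$ and $U$ as above.

(ii) Write a given point of $\cD$ as a limit of points of $\cD'$, and lift these to $\cM_0$ by
Lemma \ref{inverse}(ii). The lifts are bounded, since $\|g\|=e^{\lambda_1}$, so a subsequence converges in
$\cM_0$. Thus the closure of $\lambda^{-1}(\cD')$ contains a point over each point of $\cD$. This closure
is invariant under $G$ and $\R^n$, so by (i) it is all of $\cM_0$.
\end{proof}

\subsection{Matrix elements}

Given an orthonormal eigenbasis $\epsilon_a$ of $\Omega$, write $w_a=\epsilon_a^\dagger w$ and
$X_{ac}=\epsilon_a^\dagger X\epsilon_c$ for a matrix $X$. The moduli of $w_a$, $P_{ac}$ and $R_{ac}$ do not
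depend on the basis, and are continuous on $\cM_0$. Equation (\ref{stein}) becomes
\be
(\alpha^2-\Lambda_a\Lambda_c)P_{ac}=(\alpha^2-y^2\Lambda_a)\delta_{ac}+w_a\bar w_c .
\label{Pac}
\ee
The block (\ref{block}) has eigenvectors $(\cos\varphi_j,\sin\varphi_j)$ and $(\sin\varphi_j,-\cos\varphi_j)$
for $\Lambda_j$ and $\Lambda_{-j}$, with $0\leq\varphi_j\leq\pi/2$. When $b=b_\lambda$, we call the eigenbasis of
$\Omega$ obtained by applying $k$ to these vectors \emph{adapted}. In it, $R$ couples $j$ only to $\pm j$.
The off-diagonal entry of (\ref{block}) gives
\be
R_{j,-j}=\cos\varphi_j\sin\varphi_j=\frac{\beta_j}{2x\sinh2\lambda_j}.
\label{Rj}
\ee

We write $F_1\approx F_2$ if $F_1=E(\lambda)F_2$ for a function $E$ that is positive and analytic in a
neighbourhood of $\cD$.

\begin{lemma}\label{table}
On $\cM_0$, we have
\be
|w_a|^2=\cF_a(\lambda):=\alpha\sinh\mu\;\frac{\Lambda_a-y^2}{\sinh2\lambda_a}
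\prod_{c\neq\pm a}\frac{\sinh(\lambda_a-\lambda_c+\mu)}{\sinh(\lambda_a-\lambda_c)} .
\label{F}
\ee
Moreover, for $j<n$ and $l\leq n$,
\be
\begin{gathered}
|w_1|^2\approx\lambda_1+u,\qquad |w_{-j}|^2\approx\Delta_j,\qquad |w_{-n}|^2\approx\lambda_n-u,\\
|P_{-j,j+1}|^2\approx\lambda_{j+1}+u,\qquad |R_{l,-l}|^2\approx(\lambda_l+v)(\lambda_l-v).
\end{gathered}
\label{links}
\ee
\end{lemma}

\begin{proof}
Taking determinants in (\ref{key}) gives
$p(\alpha^2/z)/p(z)=1+(\alpha^{-2}z-z^{-1})\,\hat v^\dagger L(z)^{-1}\hat v$.
The upper left block of $(z-\Omega)^{-1}$ is the inverse of (\ref{schur}). Hence, with $z=e^{2q}$,
\be
\sum_a\frac{|w_a|^2}{z-\Lambda_a}=\frac{z-y^2}{z}\,\hat v^\dagger L(z)^{-1}\hat v
=\frac{\alpha\,(z-y^2)}{2z\sinh(2q+\mu)}\left(\prod_c\frac{\sinh(q-\lambda_c+\mu)}{\sinh(q-\lambda_c)}-1\right).
\ee
Since $dz=2z\,dq$, the residue at $\Lambda_a$ gives (\ref{F}) whenever $2\lambda_a+\mu\neq0$. The formula
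extends to all of $\cM_0$ by Proposition \ref{orbits}(ii).

On $\cD$ we have $|\lambda_a-\lambda_c|\geq\mu$ for $c\neq\pm a$. So each factor of the product in (\ref{F})
is positive unless $\lambda_c-\lambda_a=\mu$. This can occur only for $(a,c)=(j+1,j)$ and $(-j,-j-1)$, and
then the factor is $\sinh\Delta_j/\sinh(\Delta_j+\mu)\approx\Delta_j$. The prefactor in (\ref{F}) is
$\approx\lambda_l\pm u$ for $a=\pm l$, and $\lambda_l\pm u\approx1$ for $l<n$. This proves the first line of
(\ref{links}), and also
\be
|w_{j+1}|^2\approx\Delta_j(\lambda_{j+1}+u).
\label{wj}
\ee
By (\ref{Pac}),
\be
\alpha^2(1-e^{-2\Delta_j})\,P_{-j,j+1}=w_{-j}\bar w_{j+1}.
\label{Plink}
\ee
As $1-e^{-2\Delta_j}\approx\Delta_j$, the claim about $P$ follows over $\cD_+$, and then everywhere by
density. The claim about $R$ follows from (\ref{Rj}) and (\ref{beta}).
\end{proof}

Of the factors $\lambda_l\pm u$ and $\lambda_l\pm v$, only those with $l=n$ can vanish on $\cD$.
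Because $|u|\neq|v|$, we have:
\be
\text{one of the four functions $\lambda_n\pm u$, $\lambda_n\pm v$ is $\Delta_n$, and the other three are $\approx1$.}
\label{four}
\ee

\begin{corollary}\label{free}
If $g\in\cM_0$ is fixed by $(\eta_L,\eta_R)\in K_+\times K_+$, then $\eta_L=\eta_R$ is a scalar.
\end{corollary}

\begin{proof}
The matrix $\eta_L$ commutes with $\Omega$, $R$ and $P$, and by (\ref{stein}) with $ww^\dagger$. Thus
$\eta_L=\sum_a\tau_a\Pi_a$, and $\tau_a=\tau_c$ whenever $R_{ac}$, $P_{ac}$ or $w_a\bar w_c$ is non-zero.
Consider the cycle $1,-1,2,-2,\dots,n,-n,1$, with the successive links
\be
R_{1,-1},\quad P_{-1,2},\quad R_{2,-2},\quad\dots,\quad R_{n,-n},\quad w_{-n}\bar w_1 .
\ee
By (\ref{links}) and (\ref{four}), at most one link vanishes. So all the $\tau_a$ agree, and
$\eta_R=g^{-1}\eta_Lg=\eta_L$.
\end{proof}

\section{The global model of $\cM_\red$ and consequences}

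We now know that $\cM_\red$ is an analytic symplectic manifold of dimension $2n$, and that
$\cM_\red^+:=\lambda^{-1}(\cD_+)$ is a dense open subset of it. We construct the angles on this subset,
and then the global coordinates.

\subsection{Construction of the coordinates}

For $j=1,\dots,n$, define
\be
\begin{aligned}
Y_j&=w^\dagger\,\Pi_jR\Pi_{-j}\,w=\bar w_jR_{j,-j}w_{-j},\\
Z_j&=w^\dagger\,(\Pi_1R\Pi_{-1})\,P\,(\Pi_2R\Pi_{-2})\,P\cdots P\,(\Pi_jR\Pi_{-j})\,w\\
&=\bar w_1R_{1,-1}P_{-1,2}R_{2,-2}\cdots R_{j,-j}w_{-j}.
\end{aligned}
\label{YZ}
\ee
These functions are analytic and gauge invariant on $\cM_0$, so they descend to $\cM_\red$. Multiplying
the relations (\ref{links}) and using (\ref{four}), we get
\be
|Z_j|^2\approx\Delta_j\quad(j<n),\qquad
|Z_n|^2\approx(\lambda_n^2-u^2)(\lambda_n^2-v^2)\approx\Delta_n .
\ee
Thus $|Z_j|^2=\Delta_jE_j(\lambda)$, with $E_j$ positive and analytic near $\cD$, and we define the analytic functions
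\be
\zeta_j:=Z_j/\sqrt{E_j(\lambda)}\qquad\text{on }\cM_\red .
\label{def}
\ee
On $\cM_\red^+$ the $Y_j$ do not vanish, by (\ref{links}) and (\ref{wj}), and we define the angles by
\be
Y_j=|Y_j|\,e^{-\ri\theta_j}.
\ee
There, (\ref{Plink}) shows that $Z_j$ is a positive multiple of $Y_1\cdots Y_j$, so (\ref{zeta}) holds.
The action (\ref{torus}) fixes the $\Pi_a$ and conjugates $R$ by $U_t$, which multiplies $R_{j,-j}$ by
$e^{-\ri t_j}$. Hence it operates by
\be
\theta_j\mapsto\theta_j+t_j,\qquad \zeta_j\mapsto e^{-\ri(t_1+\dots+t_j)}\zeta_j .
\label{equiv}
\ee

\begin{proposition}\label{darboux}
On $\cM_\red^+$, we have $\omega_\red=\sum_jd\theta_j\wedge d\lambda_j$.
\end{proposition}

\begin{proof}
Let $V_j$ be the generator of the $t_j$-flow, and put $X=-\frac{\ri}{2}(\Pi_j-\Pi_{-j})$. Along $V_j$ the
factors $b$ and $b_L$ are constant, so $\dot kk^{-1}=X$ and $k_R^{-1}\dot k_R=g^{-1}Xg$. By (\ref{omega}),
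\be
\iota_{V_j}\omega_\cM=-\tfrac12\Im\tr\big(db_Lb_L^{-1}X\big)-\tfrac12\Im\tr\big(b^{-1}db\;g^{-1}Xg\big).
\ee
Apply the first order formula $d\Lambda_a=\tr(\Pi_a\,d\Omega)$ to $\Omega=b_Lb_L^\dagger$, and its analogue to
$b^\dagger b=g^{-1}\Omega g$. This gives
\be
d\lambda_a=\Re\tr\big(db_Lb_L^{-1}\Pi_a\big)=\Re\tr\big(b^{-1}db\;g^{-1}\Pi_ag\big).
\ee
Therefore $\iota_{V_j}\omega_\red=\frac12(d\lambda_j-d\lambda_{-j})=d\lambda_j$.

By (\ref{equiv}), the $V_j$ are independent on $\cM_\red^+$, and hence so are the $d\lambda_j$. Thus
$\lambda\colon\cM_\red^+\to\cD_+$ is a submersion, whose fibres are the torus orbits. The closed form
$\varpi=\omega_\red-\sum_jd\theta_j\wedge d\lambda_j$ is annihilated by all the $V_j$, so it is the pull-back of
a form on $\cD_+$.

Choose a diagonal unitary matrix $\tau$ with $\tau\bar w=w$, and put $\kappa(g)=\tau\bar g\tau^{-1}$. This
automorphism preserves $K$, $B$ and $K_+$, and the same formula fixes $P$, $ww^\dagger$ and
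$\diag(\sigma,\1_n)$. So $\kappa$ preserves $\cM_0$ and descends to $\cM_\red$. It fixes $\lambda$, whence
$\kappa^*\varpi=\varpi$. On the other hand, it conjugates the traces in (\ref{omega}) and the numbers $Y_j$.
It therefore reverses both $\omega_\red$ and the $\theta_j$, whence $\kappa^*\varpi=-\varpi$. Thus $\varpi=0$.
\end{proof}

\begin{theorem}\label{main}
Let $\mu>0$ and $|u|\neq|v|$. The functions (\ref{def}) define an analytic diffeomorphism
$\Psi\colon\cM_\red\to\C^n$ such that $\Psi^*\omega_\can=\omega_\red$ and
\be
\lambda_j=\max(|u|,|v|)+(n-j)\mu+\sum_{l=j}^n|\zeta_l|^2 .
\label{lambda}
\ee
The range of $\lambda$ is $\cD$. On the dense open subset $\cM_\red^+$, the map $\Psi$ is given by (\ref{zeta}), and
$(\lambda,\theta)$ is a symplectomorphism from this subset onto
$\big(\cD_+\times\T^n,\sum_jd\theta_j\wedge d\lambda_j\big)$.
\end{theorem}

\begin{proof}
Equation (\ref{lambda}) restates $|\zeta_j|^2=\Delta_j$. On $\cM_\red^+$, formula (\ref{zeta}) and
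Proposition \ref{darboux} give
\be
\Psi^*\omega_\can=-\sum_jd\Delta_j\wedge d(\theta_1+\dots+\theta_j)=\sum_ld\theta_l\wedge d\lambda_l=\omega_\red .
\ee
By density this holds everywhere, so $\Psi$ is a local analytic diffeomorphism.

The map $\lambda\mapsto\Delta$ identifies $\cD$ with $[0,\infty)^n$, which is the orbit space of the action
(\ref{equiv}) on $\C^n$. By Proposition \ref{orbits}, the equivariant map $\Psi$ thus induces a bijection
between the orbit spaces. It follows that $\Psi$ is onto, and that its fibre over $\zeta$ is a single orbit of
the stabilizer of $\zeta$ in $\T^n$. This stabilizer is connected, because $t\mapsto(t_1+\dots+t_j)_{j=1}^n$ is
an automorphism of $\T^n$. The fibre is therefore connected as well as discrete, so it is a point.
The last assertion follows by restriction to $(\C\setminus\{0\})^n$.
\end{proof}

\subsection{The explicit solutions}

In \cite{FM2} the solutions of the constraints are listed as \emph{admissible triples}
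$(\tilde w,Q,\lambda)$. Here $\lambda_1\geq\dots\geq\lambda_n\geq|v|$, the unitary matrix $Q$ is conjugate to
$I$, the vector $\tilde w$ satisfies $Q\tilde w=\tilde w$ and $|\tilde w|=|\hat v|$, and
\be
\Lambda Q\Lambda-\alpha^2Q=\Lambda^2+\alpha^2-2y^2\Lambda+2\tilde w\tilde w^\dagger,\qquad\Lambda=\diag(\Lambda_a).
\label{adm}
\ee
Our index $-j$ is their $n+j$. Their list follows quickly from Section 3.

\begin{theorem}\label{triples}
The functions
\be
Q^0_{ac}(\lambda)=\frac{(\Lambda_a^2+\alpha^2-2y^2\Lambda_a)\delta_{ac}+2\sqrt{\cF_a\cF_c}}{\Lambda_a\Lambda_c-\alpha^2}
\ee
extend continuously to $\cD$ and analytically to $\cD_+$. The admissible triples are precisely those with
\be
\lambda\in\cD,\qquad \tilde w_a=e^{\ri\xi_a}\sqrt{\cF_a(\lambda)},\qquad
Q_{ac}=e^{\ri(\xi_a-\xi_c)}Q^0_{ac}(\lambda),\qquad \xi\in\R^{2n}.
\label{list}
\ee
\end{theorem}

\begin{proof}
The conditions on $(\tilde w,Q)$ other than (\ref{adm}) say that $\tilde w$ and $Q$ represent $w$ and
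$I=1-2P$ in some orthonormal basis $\epsilon_a$. Then (\ref{adm}) is equation (\ref{stein}) for
$\Omega=\sum_a\Lambda_a\epsilon_a\epsilon_a^\dagger$. By Remark \ref{lift}, the admissible triples are thus obtained
by writing $w$ and $I$ in the eigenbases of the matrices $\Omega(g)$, $g\in\cM_0$. So the admissible
$\lambda$ form $\cD$. By Lemma \ref{inverse}(i), the triples over a given $\lambda$ form a single orbit under
changes of the phases of the $\epsilon_a$.

If $\lambda\in\cD_+$ and $2\lambda_n\neq\mu$, then no denominator vanishes, and by (\ref{F}) this orbit contains
$(\sqrt{\cF},Q^0,\lambda)$. On $\cD$, a denominator can vanish in only two cases. For $\{a,c\}=\{-j,j+1\}$,
the entry is $-2|P_{-j,j+1}|$, which extends as claimed by (\ref{links}). For $a=c=-n$, the entry is
determined by the other diagonal entries, since $\tr Q^0=0$. Admissibility is a closed condition, so
$(\sqrt{\cF},Q^0,\lambda)$ is admissible for every $\lambda\in\cD$.
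\end{proof}

\begin{remark}
The triple that \cite{FM2} attaches to $g=kb_\lambda$ is the one written in the adapted basis. Every
admissible triple arises in this way, since $\det k$ can be adjusted by a factor $\diag(\1_n,e^{\ri\phi}\1_n)$
on the left, which fixes $w$ and $I$. In this basis $R_{j,-j}\geq0$, and (\ref{YZ}) and (\ref{list}) give
\be
\theta_j=\xi_j-\xi_{-j}\quad\text{over }\cD_+,\qquad
\zeta_j=\sqrt{\Delta_j}\prod_{l\leq j}e^{-\ri(\xi_l-\xi_{-l})}\quad\text{over }\cD .
\ee
In particular, the triples with $\lambda\in\cD_+$ and all $\xi_{-j}=0$ parametrize $\cM_\red^+$. The second
formula is (6.13) of \cite{FM2}, so $\Psi$ is the map constructed there.\footnote{Taken literally, (6.11) of
\cite{FM2} gives $\zeta_n$ the opposite sign to (6.6), (6.12) and (6.13). We follow the latter; the sign has no effect
on the theorem.}
\end{remark}

\subsection{The duality}

In the model $\C^n$, the commuting Hamiltonians of the deformed Sutherland system become
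\be
\tfrac12\tr\Omega^l=\sum_{j=1}^n\cosh(2l\lambda_j),\qquad l=1,\dots,n,
\ee
with $\lambda$ given by (\ref{lambda}). Thus $\Psi$ is a global action-angle map for them. Each has a positive
derivative with respect to every $|\zeta_j|^2$, so $\zeta=0$ is its only equilibrium.

The main Hamiltonian of the dual system is $H=\frac12\tr(k^\dagger IkI)=n-2\tr(PR)$. By (\ref{Pac}), we have
$(\alpha^2-1)P_{-j,j}=w_{-j}\bar w_j$. Hence
\be
H=V(\lambda)+\frac{4}{1-\alpha^2}\sum_j|Y_j|\cos\theta_j ,
\ee
where $V=n-2\sum_aP_{aa}R_{aa}$ depends only on $\lambda$. Inserting (\ref{Rj}) and (\ref{F}), we recover the
many-body form
\be
H=V(\lambda)+e^{v-u}\sum_{j=1}^n\frac{\cos\theta_j}{\cosh^2\lambda_j}
\Bigg[\Big(1-\frac{\sinh^2u}{\sinh^2\lambda_j}\Big)\Big(1-\frac{\sinh^2v}{\sinh^2\lambda_j}\Big)
\prod_{c\neq\pm j}\Big(1-\frac{\sinh^2\mu}{\sinh^2(\lambda_j-\lambda_c)}\Big)\Bigg]^{1/2}
\ee
found in \cite{FM1}, where $V$ is also evaluated in closed form. The $\lambda_j$ are thus the particle
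positions of this system.

Finally, \cite{FG} provides a second symplectomorphism $\hat\Psi\colon\cM_\red\to\C^n$, recalled in Section 2.2
of \cite{FM2}. In that model the squared moduli of the coordinates are actions for $H$ and encode the
particle positions of the deformed Sutherland system. The duality map is $\hat\Psi\circ\Psi^{-1}$. This is the
only place where we use that model.

\section{Discussion and outlook}

We have derived the global model of \cite{FM2} from the rank one relation (\ref{key}) and the chain
(\ref{YZ}). The boundary of $\cD$ needed no separate normal form, since Lemma \ref{inverse}(i) applies there
just as it does in the interior. The condition $|u|\neq|v|$ entered only through $m>0$ and (\ref{four}).
The ordering of $|u|$ and $|v|$, and the sign of $u$, merely decide which link of the chain vanishes on the wall
$\Delta_n=0$. This is why one formula serves in all cases.

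It would be interesting to adapt the argument to the double of $\SU(n,n)$ considered in \cite{M}. There the
analogue of $\Omega$ is self-adjoint only for an indefinite form, so the eigenvalue count of
Lemma \ref{range} would have to be reconsidered.

\end{document}
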